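\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{List edge colouring of powers of cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The list edge colouring conjecture predicts that the list chromatic index of a graph equals its chromatic index. We prove it for the $r$-th power $C_n^r$ of the $n$-cycle, for every $r$ and every $n\geq 3r^2(r+1)$. For even $n$ we show that the signed number of proper $2r$-edge-colourings of $C_n^r$ is congruent to $\pm 2^{r^2}$ modulo $2^{\lfloor n/r\rfloor}$, and hence is non-zero once $n\geq r^3+r$. The signed number is a trace on a complex representation of an orthogonal group. After reduction mod $2$ only one constituent survives, and its contribution can be computed exactly. We also prove the conjecture for circulant graphs with an arbitrary fixed connection set, when the order is odd and large, or is divisible by a suitable integer.
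\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The list chromatic index $\chi'_\ell(\Gamma)$ of a graph $\Gamma$ is the least $k$ such that, whenever each edge is given a list of $k$ colours, there is a proper edge colouring from the lists. The list edge colouring conjecture asserts that $\chi'_\ell(\Gamma)$ equals the chromatic index $\chi'(\Gamma)$, and it is one of the central problems of graph colouring. Galvin proved it for bipartite graphs \cite{gal95}, and Kahn proved it asymptotically in the maximum degree \cite{kah96}. Exact results for regular graphs that are not bipartite come mostly from the polynomial method of Alon and Tarsi \cite{at92}. They include the planar $1$-factorable graphs \cite{eg96}, the complete graphs of odd order \cite{hj97}, and $K_{p+1}$ for an odd prime $p$ \cite{sch14}. (We also recall a recent announcement by Jafari concerning $K_{p-1}$ and $K_{2p}$, which we have not consulted.)

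We do not prove the conjecture in general. Our subject is the family of circulant graphs. For a set $S$ of $r$ positive integers and $n>2\max S$, let $C_n(S)$ be the $2r$-regular graph on $\mathbb Z/n\mathbb Z$ with edges $\{v,v+t\}$, $t\in S$. The $r$-th power of the $n$-cycle is $C_n^r=C_n(\{1,\dots,r\})$. Vertex colouring from lists has been studied for such graphs \cite{pw03,xz26}. For edges, the conjecture is classical for $r=1$, and for $C_n^2$ it follows from \cite{eg96} when $n$ is even and from \cite{jms99} when $n$ is odd. We know of no earlier result covering infinitely many of the graphs $C_n^r$ for a fixed $r\geq 3$.

The method comes from the work of Anandavardhanan and Jana \cite{aj21} on the correlation of two invariant vectors in a complex representation of ${\rm PGL}_2(\mathbb F_q)$. They write the correlation as the trace of a product of operators, and observe that a sign makes it vanish in about half of the cases. To prove non-vanishing they reduce mod $p$, where a single Jordan--H\"older factor carries the whole trace and can be handled explicitly. We follow this plan for the quantity that governs the polynomial method. Here the prime is $2$, whatever the degree of the graph, and the part of the distinguished factor is played by the Steinberg module of a spin group.

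Let $\Gamma$ be a $k$-regular graph, and order the edges at each vertex. A proper edge colouring $\varphi$ with colours $1,\dots,k$ gives a permutation $\varphi_v$ at each vertex $v$. Put
\[
N(\Gamma)=\sum_{\varphi}\prod_v\sgn(\varphi_v).
\]
Up to sign this is independent of the orderings. If $N(\Gamma)\neq0$ then $\chi'_\ell(\Gamma)=\chi'(\Gamma)=k$ (cf. Lemma \ref{lemma-signed}).

\begin{theorem}\label{thm1}
Let $r\geq2$ and $n\geq 2r+1$.
\begin{enumerate}
\item If $n$ is odd, then $N(C_n^r)=0$.
\item If $n$ is even, then
\[
N(C_n^r)\equiv\pm\,2^{r^2} \pmod{2^{\lfloor n/r\rfloor}}.
\]
In particular, $\chi'_\ell(C_n^r)=\chi'(C_n^r)=2r$ for every even $n\geq r^3+r$.
\end{enumerate}
\end{theorem}

Part (1) is immediate, since a graph of odd order has no perfect matching. Part (2) is proved as follows. We express $N(C_n^r)$ as the trace of the $n$-th power of an integral operator $T$ (cf. Lemma \ref{lemma-trace}). The underlying complex space has a summand $H$ of dimension $2^{r^2}$, irreducible under ${\rm O}_{2r}(\mathbb C)$, on which $T^2=\pm1$ (cf. Proposition \ref{prop-H}). We do not know the other eigenvalues of $T$. We show instead that, mod $2$, the image of $T^r$ is killed by the raising operators of the Howe dual Lie algebra, and that only the reduction of $H$ has this property (cf. Section \ref{reduction}). The other constituents therefore contribute a multiple of a high power of $2$.

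Our second result allows any connection set, and it supplies the odd orders missing from Theorem \ref{thm1}. Its proof uses no modular representation theory.

\begin{theorem}\label{thm2}
Let $S$ be a set of $r$ positive integers, with largest element $s$ and sum $\sigma$.
\begin{enumerate}
\item If $n\geq 6s\sigma$, then $\chi'_\ell(C_n(S))\leq 2r+1$. If moreover $n$ is odd, then $\chi'_\ell(C_n(S))=\chi'(C_n(S))=2r+1$.
\item There is an integer $m>2s$, depending only on $S$, such that $\chi'_\ell(C_n(S))=\chi'(C_n(S))=2r$ whenever $m$ divides $n$.
\end{enumerate}
\end{theorem}

For $S=\{1,\dots,r\}$ we have $6s\sigma=3r^2(r+1)$. As cycles are known, the two theorems give the following.

\begin{corollary}\label{corollary}
The list edge colouring conjecture holds for $C_n^r$ whenever $n\geq3r^2(r+1)$. Thus, in each degree, it holds for all but finitely many powers of cycles.
\end{corollary}

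\begin{remark}
All our upper bounds come from a coefficient of the graph polynomial. By a theorem of Schauz \cite{sch10}, they hold for online list colouring as well.
\end{remark}

\begin{remark}
The evaluation of signed colourings by antisymmetric tensors goes back to Penrose \cite{pen71}. Traces of transfer matrices were used for Alon--Tarsi coefficients by Li, Shao, Petrov and Gordeev \cite{lspg23}. Congruences for signed counts are the basis of \cite{dri97,gly10,sch14}, where the prime has to be adjacent or equal to the degree.
\end{remark}

Section \ref{latin} contains some speculation about the small values of $n$, which remain open.

\section{Elementary lemmas}\label{elementary}

Let $\Gamma$ be a simple graph. Attach a variable $x_e$ to each edge, and put
\[
P_\Gamma=\prod_v\ \prod_{\substack{e<e'\\ e,e'\ni v}}(x_{e'}-x_e).
\]
This is the graph polynomial of the line graph of $\Gamma$. The following is the theorem of Alon and Tarsi \cite{at92}.

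\begin{lemma}\label{lemma-at}
If $P_\Gamma$ contains a monomial in which every exponent is less than $k$, then $\chi'_\ell(\Gamma)\leq k$.
\end{lemma}

Now let $\Gamma$ be $k$-regular. Consider the exterior algebra over $\mathbb Z$ on generators $\theta_v^a$, where $v$ is a vertex and $1\leq a\leq k$. Put
\[
A_{uv}=\sum_{a=1}^k\theta_u^a\theta_v^a,\qquad \omega_v=\theta_v^1\theta_v^2\cdots\theta_v^k .
\]
The elements $A_{uv}$ are central. Each is a sum of commuting elements of square zero, and we have
\begin{equation}\label{eqn-A}
A_{vu}=-A_{uv},\qquad A_{uu}=0,\qquad A_{uv}^2\equiv0 \pmod 2 .
\end{equation}
Orient each edge $e=uv$ and write $A_e=A_{uv}$. The criterion in the next lemma is well known (see \cite{alo93,eg96}).

\begin{lemma}\label{lemma-signed}
We have $\prod_eA_e=\pm N(\Gamma)\prod_v\omega_v$. If $N(\Gamma)\neq0$, then $\chi'_\ell(\Gamma)=\chi'(\Gamma)=k$.
\end{lemma}

\begin{proof}
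A term of the expanded product assigns a colour to each edge. Regroup its generators by vertices. This introduces a sign which is the same for all terms. The factor at $v$ is then zero unless the colours at $v$ are distinct, in which case it is $\sgn(\varphi_v)\omega_v$. This proves the identity.

Now replace $A_{uv}$ by $A'_{uv}=\sum_a\theta_u^a\theta_v^{k+1-a}$. The same computation gives $\prod_eA'_e=\pm c\prod_v\omega_v$. On expanding the Vandermonde determinant at each vertex, we see that $c$ is the coefficient of $\prod_ex_e^{k-1}$ in $P_\Gamma$. Any two non-degenerate symmetric bilinear forms on $\mathbb C^k$ are equivalent. So there is $g\in{\rm GL}_k(\mathbb C)$ which, applied to the generators at every vertex, takes each $A_e$ to $A'_e$. It multiplies each $\omega_v$ by $\det g$. Hence $c\neq0$ if $N(\Gamma)\neq 0$, and Lemma \ref{lemma-at} applies.
\end{proof}

\section{$\Gamma=C_n(S)$}\label{circulant}

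Write $S=\{s_1>s_2>\dots>s_r\}$, and put $s=s_1$ and $k=2r$. Since $k$ is even, the elements $\omega_v$ are central. We now take generators $\theta_i^a$ indexed by the positive integers $i$. Let
\[
d_i=|\{t\in S: t\geq i\}|,
\]
so that $d_1=r$, and $d_i=0$ for $i>s$. Let $F$ be the exterior algebra over $\mathbb Z$ on the $\theta_i^a$ with $i\leq s$. Let $Y\subset F$ be spanned by the monomials of degree $d_i$ in $\theta_i=(\theta_i^1,\dots,\theta_i^k)$ for each $i$. For $y\in F$, we write $y[n]$ for the element obtained by adding $n$ to all lower indices.

For $y\in Y$, the product $y\prod_{t\in S}A_{1,1+t}$ has degree $2r$ in $\theta_1$ and degree $d_i$ in $\theta_{1+i}$ for $i\geq 1$. We may therefore define a $\mathbb Z$-linear operator $T$ on $Y$ by
\begin{equation}\label{eqn-T}
y\prod_{t\in S}A_{1,1+t}=\omega_1\cdot(Ty)[1].
\end{equation}
Iterating, we get
\begin{equation}\label{eqn-Tn}
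y\,\Pi_n=\omega_1\cdots\omega_n\cdot(T^ny)[n],\qquad\text{where }\ \Pi_n=\prod_{i=1}^n\prod_{t\in S}A_{i,i+t}.
\end{equation}

\begin{lemma}\label{lemma-trace}
Let $n\geq s$. The substitution $\theta_{n+i}\mapsto\theta_i$, for $1\leq i\leq s$, takes $\Pi_n$ to $\pm\Tr(T^n)\,\omega_1\cdots\omega_n$. In particular, for $n>2s$,
\[
N(C_n(S))=\pm\Tr(T^n).
\]
\end{lemma}

\begin{proof}
The element $\Pi_n$ has degree $d_i$ in $\theta_{n+i}$. Hence $\Pi_n=\sum_b\Pi_{n,b}\,b[n]$, where $b$ runs over the monomial basis of $Y$ and $\Pi_{n,b}$ involves only $\theta_1,\dots,\theta_n$. By degrees, $b'\,\Pi_{n,b}=t_{bb'}\,\omega_1\cdots\omega_n$ for some integers $t_{bb'}$. By (\ref{eqn-Tn}), $(t_{bb'})$ is the matrix of $T^n$. The substitution takes $\Pi_n$ to $\sum_b\Pi_{n,b}\,b$. All the $b$ have the same degree, so this is $\pm\sum_bt_{bb}\,\omega_1\cdots\omega_n$. For $n>2s$ the image of $\Pi_n$ is $\prod_eA_e$, taken over the edges of $C_n(S)$, and we apply Lemma \ref{lemma-signed}.
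\end{proof}

Let $V=\mathbb C^{2r}$ with its standard symmetric form. The group ${\rm O}(V)$ acts on all the $\theta_i$ at once, and
\[
Y_{\mathbb C}=Y\otimes\mathbb C\simeq\Lambda^{d_1}V\otimes\dots\otimes\Lambda^{d_s}V.
\]
An element $g\in {\rm O}(V)$ fixes each $A_{ij}$ and multiplies $\omega_1$ by $\det g$. So (\ref{eqn-T}) gives
\begin{equation}\label{eqn-equiv}
Tg=\det(g)\,gT.
\end{equation}
For $1\leq c\leq r$, put $\eta_i^c=\theta_i^c+\sqrt{-1}\,\theta_i^{r+c}$ and $\bar\eta_i^c=\theta_i^c-\sqrt{-1}\,\theta_i^{r+c}$. Let
\[
y_0=\prod_{i=1}^s\eta_i^1\eta_i^2\cdots\eta_i^{d_i}\in Y_{\mathbb C}.
\]

\begin{lemma}\label{lemma-eigen}
We have $Ty_0=\pm(\sqrt{-1})^r\,y_0$.
\end{lemma}

\begin{proof}
Note that $A_{ij}=\frac12\sum_c(\eta_i^c\bar\eta_j^c+\bar\eta_i^c\eta_j^c)$. The vector $y_0$ already contains $\eta_1^1,\dots,\eta_1^r$. So in a non-zero term of (\ref{eqn-T}), the factor $A_{1,1+s_c}$ contributes $\frac12\bar\eta_1^{\pi(c)}\eta_{1+s_c}^{\pi(c)}$, for a permutation $\pi$ of $\{1,\dots,r\}$. Since $d_{1+s_c}=c-1$, we need $\pi(c)\geq c$ for all $c$, and hence $\pi$ is the identity. The only term is $\pm2^{-r}\prod_c(\eta_1^c\bar\eta_1^c)\cdot y_0[1]$, and $\eta_1^c\bar\eta_1^c=-2\sqrt{-1}\,\theta_1^c\theta_1^{r+c}$.
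\end{proof}

From now until the end of Section \ref{examples}, we take $S=\{1,\dots,r\}$ with $r\geq2$. Thus $s=r$ and $d_i=r+1-i$. Let $\partial_i^a$ be the left derivative with respect to $\theta_i^a$. For $i\neq j$ consider the operators
\[
E_{ij}=\sum_a\theta_i^a\partial_j^a,\qquad C_{ij}=\sum_a\partial_i^a\partial_j^a
\]
on $F$. Together with multiplication by the $A_{ij}$ and the operators $r-\sum_a\theta_i^a\partial_i^a$, they define a representation of $\mathfrak g=\mathfrak{so}_{2r}$. Indeed, a single colour $a$ gives the spin representation $D=D^+\oplus D^-$ on an exterior algebra with $r$ generators, and
\begin{equation}\label{eqn-spin}
F\simeq D^{\otimes 2r}.
\end{equation}

A monomial of degree $m_i$ in $\theta_i$ has weight $\sum_i(r-m_i)\epsilon_i$. So all coordinates of all weights of $F$ lie in $[-r,r]$. The operators $E_{ij}$ and $C_{ij}$ have weights $\epsilon_j-\epsilon_i$ and $\epsilon_j+\epsilon_i$. We take those with $i<j$ as the positive root vectors $X_\alpha$. A weight $\lambda$ is then dominant if $\lambda_r\geq\dots\geq\lambda_2\geq|\lambda_1|$. Half the sum of the positive roots is
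\[
\rho=(0,1,\dots,r-1),
\]
and $Y$ is exactly the $\rho$-weight space of $F$. Let $H\subset Y_{\mathbb C}$ be the subspace killed by all the $X_\alpha$.

We use the following case of Howe duality \cite{how89,how95}: the algebras generated by ${\rm O}(V)$ and by $\mathfrak g$ in ${\rm End}(F_{\mathbb C})$ are the commutants of each other. Consequently, the $\mathfrak g$-highest weight vectors of a given weight, if there are any, form an irreducible representation of ${\rm O}(V)$.

\begin{proposition}\label{prop-H}
The space $H$ has dimension $2^{r^2}$. It is stable under $T$, and $T^2=(-1)^r$ on $H$.
\end{proposition}

\begin{proof}
For $i<j$ we have $E_{ij}y_0=0$, because $\eta_i^c$ divides $y_0$ whenever $\eta_j^c$ does. We have $C_{ij}y_0=0$, because the vectors $\eta^c$ span an isotropic subspace of $V$. So $y_0\in H$, and by Howe duality $H$ is spanned by the ${\rm O}(V)$-translates of $y_0$. The assertions about $T$ follow from (\ref{eqn-equiv}) and Lemma \ref{lemma-eigen}.

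The vector $y_0$ is a highest weight vector for ${\rm SO}(V)$, of weight $(r,r-1,\dots,1)$. A reflection changes the sign of the last coordinate. Hence $H$ is the sum of two inequivalent irreducible representations of ${\rm SO}(V)$ of the same dimension. By Weyl's formula this dimension is
\[
\prod_{0\leq a<b\leq r-1}\frac{(2b+1)^2-(2a+1)^2}{b^2-a^2}
=4^{\binom r2}\prod_{b=1}^{r-1}\prod_{a=0}^{b-1}\frac{a+b+1}{a+b}
=4^{\binom r2}2^{r-1}=2^{r^2-1}.\qedhere
\]
\end{proof}

\section{Reduction mod $2$}\label{reduction}

Let $G={\rm Spin}_{2r}$ over $\overline{\mathbb F}_2$, and let $U$ be the maximal unipotent subgroup corresponding to the positive roots. On each factor $D$ of (\ref{eqn-spin}), the root vectors are integral and have square zero. So their divided powers $X_\alpha^{(m)}=X_\alpha^m/m!$ preserve $F$, and $M=F\otimes\overline{\mathbb F}_2$ is a rational $G$-module. The operators $X_\alpha$ give the action of ${\rm Lie}(U)$ on $M$. Write $M_\rho=Y\otimes\overline{\mathbb F}_2$ for the $\rho$-weight space.

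We recall what we need about good filtrations, that is, filtrations whose factors are induced modules $H^0(\lambda)$.

\begin{proposition}\label{prop-good}
Let $M_1$ and $M_2$ be finite dimensional $G$-modules with good filtrations.
\begin{enumerate}
\item The module $M_1\otimes M_2$ has a good filtration.
\item For dominant $\lambda$, the space of $U$-invariant vectors of weight $\lambda$ in $M_1$ has dimension equal to the number of factors $H^0(\lambda)$ in a good filtration of $M_1$.
\end{enumerate}
\end{proposition}

The first part is due to Donkin and Mathieu \cite[II.4.21]{jan03}, and for the second see \cite[II.2.13 and II.4.16]{jan03}.

The half-spin representations are minuscule, so their reductions are induced modules. Hence $M$ has a good filtration. The character of $H^0(\lambda)$ is the Weyl character, so the number of factors $H^0(\rho)$ in $M$ is the multiplicity of the highest weight $\rho$ in $F_{\mathbb C}$. By Proposition \ref{prop-H},
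\begin{equation}\label{eqn-dim}
\dim M_\rho^U=\dim H=2^{r^2}.
\end{equation}

In characteristic $2$, a vector killed by ${\rm Lie}(U)$ need not be $U$-invariant. The next lemma shows that this difficulty does not arise in $M_\rho$.

\begin{lemma}\label{lemma-descent}
If $v\in M_\rho$ is killed by all the $X_\alpha$, then $v$ is $U$-invariant.
\end{lemma}

\begin{proof}
Let $M'\subset M$ be the subspace killed by ${\rm Lie}(U)$. It is stable under $U$, and hence under all the $X_\alpha^{(m)}$. We have $X_\alpha^{(m-1)}X_\alpha=mX_\alpha^{(m)}$, so $X_\alpha^{(m)}$ is zero on $M'$ when $m$ is odd. Therefore each weight of the $U$-module generated by $v$ has the form $\rho+2\gamma$, where $\gamma$ is a sum of positive roots.

Suppose that some such $\gamma$ is non-zero, and choose it maximal. A vector of weight $\rho+2\gamma$ in this module is $U$-invariant, so $\rho+2\gamma$ is dominant. For each simple root $\alpha$ we get $1+2\langle\gamma,\alpha^\vee\rangle\geq0$, and thus $\gamma$ is dominant. Being a non-zero dominant vector with integer coordinates, $\gamma$ has $\gamma_r\geq1$. The last coordinate of $\rho+2\gamma$ is then at least $r+1$, which is impossible for a weight of $F$. So all the $X_\alpha^{(m)}$ with $m>0$ kill $v$.
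\end{proof}

Let $H_{\mathbb Z}=H\cap Y$. This is the common kernel in $Y$ of the integral operators $X_\alpha$. It is therefore a direct summand of $Y$ of rank $2^{r^2}$, and it is stable under $T$.

\begin{proposition}\label{prop-kernel}
If $y\in Y$ satisfies $X_\alpha y\in2F$ for all positive roots $\alpha$, then $y\in H_{\mathbb Z}+2Y$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma-descent} and (\ref{eqn-dim}), the common kernel of the $X_\alpha$ on $Y/2Y$ has dimension at most $2^{r^2}$. It contains $H_{\mathbb Z}/2H_{\mathbb Z}$, which has this dimension.
\end{proof}

\begin{remark}
The irreducible $\mathfrak g$-module of highest weight $\rho$ reduces mod $2$ to the Steinberg module of $G$, and $H$ is its multiplicity space. This is the constituent mentioned in Section \ref{intro}.
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{section-proof}

It remains to bring in the graph. We use two features of a power of a cycle. Any $r$ consecutive vertices form a clique, and the neighbourhoods in this clique of the next $r$ vertices are nested.

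\begin{proposition}\label{prop-main}
For every $y\in Y$ and all $i<j$, we have
\[
E_{ij}T^ry\equiv0\quad\text{and}\quad C_{ij}T^ry\equiv0\pmod 2 .
\]
\end{proposition}

\begin{proof}
Put
\[
K=\prod_{1\leq l<l'\leq r}A_{ll'},\qquad B_i=\prod_{l=i}^rA_{l,r+i},\qquad B=B_1B_2\cdots B_r.
\]
Then $\Pi_r=KB$, and (\ref{eqn-Tn}) reads
\[
yKB=\omega_1\cdots\omega_r\cdot(T^ry)[r].
\]
Let $E=E_{r+i,r+j}$ and $C=C_{r+i,r+j}$ be the shifted operators. They are even and involve only $\theta_{r+1},\dots,\theta_{2r}$, so they commute with multiplication by $y$, by $K$ and by $\omega_1\cdots\omega_r$. It suffices to prove that $E(B)$ and $K\cdot C(B)$ are divisible by $2$.

The operator $E$ is a derivation. It takes $A_{l,r+j}$ to $A_{l,r+i}$, and it kills the other factors of $B$. Thus
\[
E(B)=\sum_{l=j}^rA_{l,r+i}\cdot\frac{B}{A_{l,r+j}},
\]
where the fraction means that the indicated factor is omitted. As $l\geq j>i$, the element $A_{l,r+i}$ is also a factor of $B_i$. So each term contains $A_{l,r+i}^2$, which is divisible by $2$ by (\ref{eqn-A}).

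Next, $\partial^a_{r+i}A_{l,r+i}=-\theta_l^a$. Applying the two derivatives and summing over $a$, we get
\[
C(B)=\sum_{l=i}^r\sum_{l'=j}^r\pm A_{ll'}\cdot\frac{B}{A_{l,r+i}\,A_{l',r+j}} .
\]
If $l=l'$, then $A_{ll'}=0$. If $l\neq l'$, then $\pm A_{ll'}$ is a factor of $K$, and $KA_{ll'}$ is divisible by $2$. This finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (2)]
By Propositions \ref{prop-main} and \ref{prop-kernel}, we have $T^rY\subset H_{\mathbb Z}+2Y$. Hence the operator induced by $T^r$ on the free $\mathbb Z$-module $Y/H_{\mathbb Z}$ is divisible by $2$. The operator induced by $T^n$ is then divisible by $2^{\lfloor n/r\rfloor}$. For even $n$, Proposition \ref{prop-H} gives
\[
\Tr(T^n)=\Tr(T^n\mid H)+\Tr(T^n\mid Y/H_{\mathbb Z})\equiv(-1)^{rn/2}\,2^{r^2}\pmod{2^{\lfloor n/r\rfloor}}.
\]
The congruence in the theorem follows by Lemma \ref{lemma-trace}. If $n\geq r^3+r$, then $\lfloor n/r\rfloor>r^2$, so that $N(C_n^r)\neq0$. Now apply Lemma \ref{lemma-signed}.
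\end{proof}

\section{Examples}\label{examples}

\subsection{}
For $r=2$ the whole trace can be found. As representations of ${\rm O}(V)$,
\[
Y_{\mathbb C}=\Lambda^2V\otimes V\simeq H\oplus V\oplus(V\otimes\det),
\]
with summands of dimensions $16$, $4$ and $4$. By (\ref{eqn-equiv}), $T$ maps each of the last two summands into the other, so $T^2$ acts on both by the same scalar $\mu$. Take $n=2$ in Lemma \ref{lemma-trace}. The factor $A_{13}$ becomes $A_{11}=0$, and therefore $16+8\mu=0$. Hence, for even $n\geq6$,
\[
N(C_n^2)=\pm\left(16+8(-2)^{n/2}\right),
\]
in agreement with Theorem \ref{thm1}. For $n=6$ we get $\pm48$. The graph is then the octahedron, which has two $1$-factorizations and so $48$ proper $4$-edge-colourings.

\subsection{}
For $r=3$, the $2$-adic valuation of $N(C_n^3)$ is exactly $9$ for every even $n\geq30$, and $\chi'_\ell(C_n^3)=6$ for these $n$. Theorem \ref{thm2} gives $\chi'_\ell(C_n^3)=7$ for every odd $n\geq109$.

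\section{A direct approach}\label{direct}

We return to an arbitrary set $S=\{s_1>\dots>s_r\}$ and prove Theorem \ref{thm2}. Let $\Gamma=C_n(S)$. For odd $n$ the full signed count is zero. We shall find a part of it which is non-zero, and pay for this with one extra colour.

A \emph{labelling} of $\Gamma$ is a choice, at each vertex, of a bijection from its half-edges to $\{\pm1,\dots,\pm r\}$, such that the two halves of each edge have opposite labels. Its sign is the product of the signs of these bijections. The edge $\{v,v+t\}$, with $t\in S$, has \emph{length} $t$, and its \emph{value} is the label of its half at $v$. For $c\in\mathbb Z/n\mathbb Z$, let $\mathcal C_c$ be the set of edges $\{v,v+t\}$ with $c\in\{v,v+1,\dots,v+t-1\}$.

Given a labelling, let $f_i(e)$ be $1$ if $e$ has value $i$, let it be $-1$ if $e$ has value $-i$, and let it be $0$ otherwise. Each vertex carries the labels $i$ and $-i$ once. So $f_i$ is a circulation on $\Gamma$, and
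\begin{equation}\label{eqn-w}
w_i=\sum_{e\in\mathcal C_c}f_i(e)
\end{equation}
does not depend on $c$. Summing over $c$, we get
\begin{equation}\label{eqn-length}
nw_i=\sum_ef_i(e)\,{\rm length}(e).
\end{equation}
Exactly $n$ edges have $f_i(e)\neq0$.

\begin{proposition}\label{prop-prescribed}
Let $n\geq6s\sigma$. There is an induced matching of $\Gamma$, with a prescribed value on each of its edges, such that the signs of the labellings taking these values have a non-zero sum.
\end{proposition}

\begin{proof}
Let $\lambda_0$ be the labelling in which every edge of length $s_i$ has value $i$. By (\ref{eqn-length}) we have $|w_1|\leq s_1$, and $w_1=s_1$ only if all edges of length $s_1$ have value $1$. Inductively, if $w_j=s_j$ for all $j<i$, then $|w_i|\leq s_i$, and $w_i=s_i$ only if all edges of length $s_i$ have value $i$. It follows that
\[
Q=\prod_{i=1}^r\ \prod_{h=-s_i}^{s_i-1}(w_i-h)
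\]
vanishes at every labelling other than $\lambda_0$. It does not vanish at $\lambda_0$, and therefore $\sum_\lambda\sgn(\lambda)Q(\lambda)\neq0$.

Number the $2\sigma$ factors of $Q$ by $j=0,\dots,2\sigma-1$. In the $j$-th factor use (\ref{eqn-w}) with $c=3sj$, and absorb the constant into one of the summands. This writes the factor as a sum of functions, each depending only on the value of one edge of $\mathcal C_{3sj}$. So $Q$ is a linear combination of indicator functions, each of which prescribes the value of one edge $e_j\in\mathcal C_{3sj}$ for every $j$. At least one of these indicator functions has a non-zero signed sum.

The endpoints of an edge of $\mathcal C_c$ lie in $\{c-s+1,\dots,c+s\}$. As $n\geq3s\cdot2\sigma$, endpoints of different edges $e_j$ are more than $s$ apart in $\mathbb Z/n\mathbb Z$. Hence the $e_j$ form an induced matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (1)]
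Give each vertex $v$ one more half-edge, which we call free, with a variable $z_v$. Consider
\[
P^+=P_\Gamma\prod_v\prod_{e\ni v}(x_e-z_v).
\]
This is a product of Vandermonde determinants of size $2r+1$, one for each vertex. Let the label $b\in\{-r,\dots,r\}$ stand for the exponent $r+b$, and expand the determinants. The coefficient of $\prod_ex_e^{2r}\prod_vz_v^{r+b_v}$ is the signed number of ways to label the $2r+1$ half-edges at each vertex bijectively by $-r,\dots,r$, so that the halves of each edge are opposite and the free half-edge at $v$ has label $b_v$.

Take the matching $\{e_j\}$ of Proposition \ref{prop-prescribed}. If $v$ is an endpoint of $e_j$, let $b_v$ be the prescribed label of the half of $e_j$ at $v$. For all other vertices let $b_v=0$.

At an endpoint of $e_j$, the label $0$ must lie on an edge of $\Gamma$. The other half of this edge also has label $0$, so its other endpoint is covered by the matching. Since the matching is induced, the edge is $e_j$. Now, at both endpoints of each $e_j$, exchange the labels of $e_j$ and of the free half-edge. This is an even number of transpositions. Afterwards every free half-edge has label $0$, and deleting the free half-edges changes the sign by a fixed factor. We have obtained a bijection onto the labellings of $\Gamma$ with the prescribed values, which preserves signs up to this fixed factor. So the coefficient is non-zero.

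As $P_\Gamma$ divides $P^+$, it contains a monomial with all exponents at most $2r$. Lemma \ref{lemma-at} gives $\chi'_\ell(\Gamma)\leq2r+1$. If $n$ is odd, then $\Gamma$ has no perfect matching, and so $\chi'(\Gamma)\geq2r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (2)]
Choose a prime $p$ greater than the rank of $Y$. By Lemma \ref{lemma-eigen}, the characteristic polynomial of $T$ is divisible by $x-1$, $x+1$ or $x^2+1$. So $T$ is not nilpotent mod $p$. A matrix over a finite field has an idempotent power, so there is $m>2s$ such that $T^m$ is a non-zero idempotent mod $p$. If $m$ divides $n$, then $T^n\equiv T^m\pmod p$. The trace of this idempotent is its rank, which lies between $1$ and $p-1$. Hence $N(C_n(S))\neq0$ by Lemma \ref{lemma-trace}, and Lemma \ref{lemma-signed} completes the proof.
\end{proof}

\section{Complete graphs and Latin squares}\label{latin}

This section is speculative, and nothing above depends on it.

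Our congruence gives no information about non-vanishing when $n$ is comparable to $r$, since the constituents other than $H$ are then not visibly smaller than $H$ in the $2$-adic sense. The extreme case $n=2r+2$ is the complete graph with a perfect matching removed. Its bipartite counterpart is $K_{n,n}$, for which $N(K_{n,n})$ is, up to sign, the number of even Latin squares of order $n$ minus the number of odd ones. Alon and Tarsi conjectured that this is non-zero for even $n$, which Drisko \cite{dri97} and Glynn \cite{gly10} proved for $n=p+1$ and $n=p-1$ respectively, with $p$ an odd prime. For $n=2,4,6,8$ the known values of $|N(K_{n,n})|$ are
\[
2,\qquad 576,\qquad 199065600,\qquad 1262123552342016000 .
\]
Their $2$-adic valuations are $1,6,15,28$. In each case the exact power of $2$ is thus $2^{\binom n2}$, the dimension of the Steinberg module of ${\rm SL}_n$ in characteristic $2$. This resembles Theorem \ref{thm1} (2). We have no proof that the pattern continues, and four values may well be misleading.

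\end{document}
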